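\documentclass[11pt]{article}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Lie}{\mathcal L}
\newcommand{\vol}{\mathrm{vol}_M}
\newcommand{\gdiff}{\mathrm{GDiff}}
\newcommand{\gvect}{\mathrm{GVect}}
\newcommand{\gdens}{\mathrm{GDens}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\dv}{div}

\title{Generalized fluid flows, one particle at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A.\,Izosimov and B.\,Khesin showed that the equations of multiphase fluids and of Brenier's generalized flows describe geodesics on a groupoid of diffeomorphisms and are Hamiltonian on the dual of its Lie algebroid. We give a short self-contained proof, for an arbitrary measure space of phases. Each statement comes from a classical identity for one particle, integrated over all particles: the first variation formula gives the geodesics, and Cartan's formula for the exterior derivative gives the Poisson bracket. The bracket of the algebroid never has to be computed.
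\end{abstract}

\tableofcontents

\section{Introduction}

An ideal fluid has one velocity at each point. In a \emph{multiphase fluid} several phases occupy the same region and move with different velocities, and they interact only through the pressure that keeps their total density constant. Y.\,Brenier arrived at such fluids as a homogenized model of vortex sheets \cite{Br97} and, with a continuum of phases, as \emph{generalized flows} solving the least action problem of hydrodynamics \cite{Br89,Br99}.

For one phase, V.\,Arnold \cite{Arn} identified the motions of the fluid with geodesics on the group of volume-preserving diffeomorphisms. Izosimov and Khesin extended this picture to vortex sheets \cite{IK18}, and then to multiphase and generalized flows \cite{IK}, by replacing the group with a groupoid. In this paper we give a simpler proof of the main theorem of \cite{IK}.

\subsection{The groupoid description of generalized flows}

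Let $M$ be a closed connected Riemannian manifold, and let the phases be indexed by a measure space $(A,da)$. The densities $\rho_a>0$, the velocities $u_a$, and the common pressure $p$ obey the Euler equations
\begin{equation}\label{euler}
\begin{cases}
\partial_t(\rho_a u_a)+\dv(\rho_a u_a\otimes u_a)+\rho_a\nabla p=0,\\
\partial_t\rho_a+\dv(\rho_a u_a)=0,
\end{cases}
\qquad\quad \int_A\rho_a\,da=1 .
\end{equation}
The positions of the fluid form a source fiber of the groupoid $\gdiff(M)$ of generalized diffeomorphisms, its velocities form the algebroid $\gvect(M)$, and its momenta form the dual bundle $\gvect(M)^*$. These objects are defined in Section~\ref{sec:kin}. The result of Izosimov and Khesin \cite[Theorems 1.3 and 1.4]{IK} has two parts.

\begin{theorem}[= Theorem \ref{thm:geo}]
Equations \eqref{euler} are the geodesic equations of the right-invariant $L^2$-metric on every source fiber of $\gdiff(M)$.
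\end{theorem}

\begin{theorem}[= Theorem \ref{thm:ham}]
Equations \eqref{euler} are the groupoid Euler--Arnold equations of the $L^2$-metric on $\gvect(M)$. That is, they are Hamilton's equations for the kinetic energy and the natural Poisson structure on $\gvect(M)^*$.
\end{theorem}

Taking $A=\{1,\dots,n\}$ with the counting measure, one obtains the theorems on multiphase fluids \cite[Theorems 1.7 and 1.8]{IK}. The case $n=1$ is Arnold's theorem.

\subsection{The method and earlier work}

The proof in \cite{IK} is carried out at fixed points of $M$, where the densities vary. It first obtains the bracket of sections of the algebroid from an ambient action algebroid. This bracket is substituted into a general formula \cite{Bou} for the Poisson structure on a dual algebroid, and the terms produced by the varying densities are computed and cancelled. The Hamiltonian operator is then extracted on a suitably constructed cotangent bundle. The geodesic statement is inferred from a general correspondence between Euler--Arnold equations and geodesics. The recent extension to manifolds with boundary by D.\,Giannetto \cite{Gia} obtains the Poisson bracket by the same computation.

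We follow the particles instead. A particle is a pair $(a,x)\in A\times M$, and \emph{the mass distribution on the set of particles does not depend on the position of the fluid}. Hence integration over the particles commutes with differentiation along the configuration space, and no correction terms arise. The Poisson bracket is then Cartan's formula, integrated. This one step replaces the explicit bracket of sections, the action algebroid, the formula of \cite{Bou}, and the computation in \cite[Section 3.4]{IK}. The geodesic statement is proved directly, by the first variation formula. Besides calculus on $M$, we use only flows of vector fields and the solvability of the Poisson equation.

The individual tools are classical. The variational argument is the one familiar for a single phase \cite{Arn,EM}. For multiphase flows in flat space the geodesic property is due to C.\,Loeschcke \cite{Loe}, as recorded in \cite{IK}. Lemma~\ref{lem:var} supplies a construction omitted in \cite{IK}. It uses Moser's method \cite{Mos}, and the device of restoring incompressibility by one common map appears in Brenier's work on the pressure \cite{Br93}. That the exterior derivative commutes with integration over particles is a basic fact about forms on mapping spaces, see \cite{Viz}. Our description of the dual space and of the differential of the energy is the same as in \cite{IK}. All of these steps are proved below.

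\subsection{Structure of the paper}

Section~\ref{sec:kin} describes the positions, velocities, and momenta of the fluid and derives the Poisson bracket. Section~\ref{sec:dyn} proves the two theorems.

\section{Kinematics of generalized fluids}\label{sec:kin}

Denote the metric on $M$ by $(\,,)$ and its volume density by $\vol$. A letter such as $u$, $\alpha$, $\mu$, $\phi$ without an index stands for a family indexed by $a\in A$. Operations on families are performed phase by phase, and families that agree for almost all $a$ are identified. A \emph{common gradient} is a family all of whose members equal $\nabla f$ for one function $f\in C^\infty(M)$. For families of densities $\mu$, vector fields $v,w$, and $1$-forms $\alpha$ we write
\[
\iint \mu:=\int_A\int_M\mu_a\,da,\qquad
\langle v,w\rangle_\mu:=\iint (v,w)\,\mu,\qquad
\langle \alpha,w\rangle_\mu:=\iint \alpha(w)\,\mu .
\]

Everything is smooth in $x\in M$ and in auxiliary parameters such as time. As in \cite{IK}, the dependence on $a$ is only required to be such that the integrals make sense. Precisely, one may work in any class of families that is closed under the phasewise operations of calculus, including inversion and taking flows, and in which integrals over $A$ exist and can be differentiated under the integral sign. One example is given by smooth families on a finite set or a compact manifold $A$. For arbitrary $A$, one can take measurable families each of whose derivatives is bounded uniformly in $a$, locally in the parameters. (This condition is imposed on diffeomorphisms together with their inverses, and for densities it is imposed on $\log(\rho_a/c_a)$, with $c_a$ as below.)

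\subsection{The groupoid and its algebroid}

Fix masses $c_a>0$ with $\int_A c_a\,da=\int_M\vol$.

\begin{definition}
The space $\gdens(M)$ consists of families $\mu_a=\rho_a\vol$ with $\rho_a>0$, $\int_M\mu_a=c_a$, and $\int_A\rho_a\,da=1$. The groupoid $\gdiff(M)\rightrightarrows\gdens(M)$ consists of triples $(\phi;\mu^0,\mu)$, where $\phi$ is a family of diffeomorphisms of $M$ taking the \emph{source} $\mu^0\in\gdens(M)$ to the \emph{target} $\mu=\phi_*\mu^0\in\gdens(M)$. The product is composition.
\end{definition}

Fix any $\mu^0\in\gdens(M)$. Its \emph{source fiber} is
\[
Q=\Big\{\phi \;\Big|\; \int_A\phi_{a*}\mu^0_a\,da=\vol\Big\}.
\]
A point $\phi\in Q$ with target $\mu$ places the particle $(a,x)$ at $\phi_a(x)$. Integrals over the particles become integrals over space by the change of variables
\begin{equation}\label{change}
\iint (h\circ\phi)\,\mu^0=\iint h\,\mu ,
\end{equation}
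valid for any family of functions $h$. We write tangent vectors at $\phi$ as $w\circ\phi$, where $w$ is a family of vector fields. Right translations change neither $w$ nor $\mu$. The \emph{right-invariant $L^2$-metric} assigns to $w\circ\phi$ the squared length $\langle w,w\rangle_\mu$.

If $\dot\phi=u\circ\phi$, then $\partial_t(\phi^*\mu)=\phi^*(\dot\mu+\Lie_u\mu)$ for any curve of densities $\mu(t)$. So $\mu(t)$ is transported by $\phi(t)$ if and only if it satisfies the \emph{continuity equation}
\begin{equation}\label{cont}
\dot\mu=-\Lie_u\mu,\qquad\text{that is,}\qquad \partial_t\rho+\dv(\rho u)=0 .
\end{equation}
For $\mu\in\gdens(M)$ put
\[
\gvect(M,\mu):=\Big\{w\;\Big|\;\dv\int_A\rho_a w_a\,da=0\Big\},\qquad \#w:=-\Lie_w\mu .
\]

\begin{lemma}\label{lem:var}
Let $\phi\in Q$ have target $\mu$. Then $w\circ\phi$ is the velocity of a curve $\phi^s$ in $Q$ with $\phi^0=\phi$ if and only if $w\in\gvect(M,\mu)$. The curve can be chosen to depend smoothly on $(\phi,w)$ and to be constant when $w=0$.
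\end{lemma}

\begin{proof}
Necessity follows by integrating \eqref{cont} over $A$. Conversely, we let each phase flow freely and then correct the total density. Let $\psi^s_a$ be the flow of $w_a$, let $\rho^s_a\vol=\psi^s_{a*}\mu_a$, and put
\[
\sigma^s=\int_A\rho^s_a\,da,\qquad J^s=\int_A\rho_a^s w_a\,da,\qquad X^s=\frac{J^s-J^0}{\sigma^s}.
\]
Since $\dv J^0=0$, equation \eqref{cont} gives $\partial_s\sigma^s=-\dv J^s=-\dv(\sigma^sX^s)$. As $\sigma^0=1$, the flow $\chi^s$ of the $s$-dependent field $X^s$ takes $\vol$ to $\sigma^s\vol$. Hence $\phi^s_a:=(\chi^s)^{-1}\circ\psi^s_a\circ\phi_a$ is a curve in $Q$. Its initial velocity is $w\circ\phi$ because $X^0=0$. The last assertion is clear from the formulas.
\end{proof}

Thus the spaces $\gvect(M,\mu)$ are the fibers of the algebroid $\gvect(M)$ of $\gdiff(M)$, and by \eqref{cont} its \emph{anchor}, the differential of the target map, is $\#$. A section $V$ of $\gvect(M)$ defines the right-invariant vector field $\phi\mapsto V(\phi_*\mu^0)\circ\phi$ on $Q$, which we also denote by $V$. By definition, the algebroid bracket $[V,W]$ is the commutator of these fields.

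\subsection{The dual algebroid}

\begin{lemma}\label{lem:helm}
Every family of vector fields $e$ is uniquely the sum of an element $P_\mu e\in\gvect(M,\mu)$ and a common gradient $\nabla f$, both depending smoothly on $(e,\mu)$. Common gradients are orthogonal to $\gvect(M,\mu)$, and hence form its orthogonal complement.
\end{lemma}

\begin{proof}
Since $\int_A\rho_a\,da=1$, the condition $e-\nabla f\in\gvect(M,\mu)$ reads $\Delta f=\dv\int_A\rho_ae_a\,da$. On a closed connected manifold the Laplacian is an isomorphism of the Fr\'echet space of smooth functions with zero mean \cite[Chapter 6]{War}. This gives the decomposition. For $w\in\gvect(M,\mu)$ we have $\langle\nabla f,w\rangle_\mu=-\int_M f\,\dv\big(\int_A\rho_aw_a\,da\big)\vol=0$.
\end{proof}

The \emph{smooth dual} of $\gvect(M,\mu)$ consists of the functionals $\langle\alpha,\cdot\rangle_\mu$, where $\alpha$ is a family of $1$-forms. By Lemma~\ref{lem:helm}, two families define the same functional exactly when they differ by a common differential $df$. So the dual algebroid $\gvect(M)^*$ is the set of pairs $([\alpha],\mu)$, where $[\alpha]$ is a coset modulo common differentials. By the same lemma, each coset contains exactly one family $u^\flat$ metric-dual to some $u\in\gvect(M,\mu)$. Thus the \emph{inertia operator} $u\mapsto[u^\flat]$ is invertible, and the kinetic energy is a function on $\gvect(M)^*$:
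\[
H([u^\flat],\mu):=\tfrac12\langle u,u\rangle_\mu .
\]

We call a function $F$ on $\gvect(M)^*$ \emph{differentiable} if along every smooth curve
\begin{equation}\label{dF}
\dot F=\langle\dot\alpha,v_F\rangle_\mu+\lambda_F(\dot\mu),
\end{equation}
where the vector $v_F\in\gvect(M,\mu)$ and the linear functional $\lambda_F$ depend only on the point $([\alpha],\mu)$. So $\lambda_F$ is the derivative of $F$ in $\mu$ with $[\alpha]$ fixed. The basic examples are the functions $f(\mu)$ on the base, for which $v_f=0$, and the fiberwise linear functions
\[
\ell_V([\alpha],\mu):=\langle\alpha,V(\mu)\rangle_\mu
\]
defined by smooth sections $V$, for which $v_{\ell_V}=V(\mu)$. Every $w\in\gvect(M,\mu)$ extends to a section, obtained by keeping the flux $\rho w$ fixed:
\begin{equation}\label{flux}
W(\nu):=\frac{\mu}{\nu}\,w,\qquad\text{so that}\qquad \ell_W([\beta],\nu)=\langle\beta,w\rangle_\mu .
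\end{equation}

\subsection{The Poisson bracket from Cartan's formula}

The \emph{natural Poisson structure} on a dual algebroid is, by definition, the bracket whose value at each point is a skew bilinear form in the differentials and which satisfies
\begin{equation}\label{natural}
\{\ell_V,\ell_W\}=\ell_{[V,W]},\qquad \{\ell_V,f\}=\Lie_{\#V}f,\qquad \{f,g\}=0
\end{equation}
for all sections $V,W$ and all functions $f,g$ on the base.

\begin{proposition}\label{prop:bracket}
There is exactly one such bracket on $\gvect(M)^*$, namely
\begin{equation}\label{bracket}
\{F,G\}=\lambda_G(\#v_F)-\lambda_F(\#v_G)-\iint d\alpha(v_F,v_G)\,\mu .
\end{equation}
\end{proposition}

\begin{proof}
Formula \eqref{bracket} is independent of the representative $\alpha$, and it plainly satisfies the last two relations in \eqref{natural}. For the first, fix $\alpha$. Given a particle $(a,x)$, let $\ev\colon Q\to M$ be its position, $\ev(\phi)=\phi_a(x)$, and let $\theta=\ev^*\alpha_a$. Cartan's formula for the exterior derivative of $\theta$ says that
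\begin{equation}\label{cartan}
\theta([V,W])=V\big(\theta(W)\big)-W\big(\theta(V)\big)-(\ev^*d\alpha_a)(V,W).
\end{equation}
Integrate this over all particles against $\mu^0$, which does not depend on $\phi$. By \eqref{change}, the integral of $\theta(W)$ is the function $\phi\mapsto\ell_W([\alpha],\phi_*\mu^0)$, whose derivative along $V$ is $\lambda_{\ell_W}(\#V)$. Therefore
\[
\ell_{[V,W]}=\lambda_{\ell_W}(\#V)-\lambda_{\ell_V}(\#W)-\iint d\alpha(V,W)\,\mu ,
\]
which is the first relation.

For uniqueness, note that any $F$ has the same differential at $([\alpha],\mu)$ as the function $([\beta],\nu)\mapsto\langle\beta-\alpha,v_F\rangle_\mu+F([\alpha],\nu)$. By \eqref{flux}, the latter has the form $\ell_W+f$, and brackets of such functions are prescribed by \eqref{natural}.
\end{proof}

\begin{remark}
No charts on $Q$ are needed here. The commutator is determined by its action on the functions $h\circ\ev$ with $h\in C^\infty(M)$. For $\alpha_a=g\,dh$ formula \eqref{cartan} is the Leibniz rule, and every $1$-form on $M$ is a finite sum of such forms. Taking $\alpha$ to be a common differential in the integrated formula confirms that $[V,W]$ is again tangent to $Q$. The Jacobi identity for the functions $\ell_V+f$ is that for the commutator of the operators $V+f$ on $Q$.
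\end{remark}

\begin{remark}
The functions admitted in \cite{IK} are those for which $\lambda_F(\xi)=\iint f\xi$ with a family $f$ of smooth functions. If $G$ corresponds to $g$ in the same way, integration by parts turns \eqref{bracket} into
\[
\{F,G\}=\iint\big(\Lie_{v_F}g-\Lie_{v_G}f-d\alpha(v_F,v_G)\big)\,\mu ,
\]
the bracket of \cite[Theorem 3.16]{IK}.
\end{remark}

\section{Dynamics of generalized fluids}\label{sec:dyn}

A smooth solution of \eqref{euler} is a curve $(u(t),\mu(t))$ in $\gvect(M)$, as one sees by integrating its continuity equation over $M$ and over $A$. For any curve in $\gvect(M)$, let
\[
e:=\partial_tu+\nabla_uu
\]
be its \emph{acceleration}. By the Leibniz rule, $\partial_t(\rho u)+\dv(\rho u\otimes u)=\rho e+(\partial_t\rho+\dv(\rho u))\,u$. So \eqref{euler} says that $\dot\mu=\#u$ and $e_a=-\nabla p$. In particular, $p$ is unique up to a function of time. By Lemma~\ref{lem:helm}, the curve solves \eqref{euler} for some $p$ if and only if
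\begin{equation}\label{weak}
\dot\mu=\#u\qquad\text{and}\qquad\langle e,w\rangle_\mu=0\quad\text{for all }w\in\gvect(M,\mu).
\end{equation}

\subsection{The Hamiltonian property}

The \emph{groupoid Euler--Arnold equation} is Hamilton's equation for $H$ on $\gvect(M)^*$: it requires that $\dot F=\{H,F\}$ for all differentiable $F$.

\begin{theorem}\label{thm:ham}
A curve $([\alpha],\mu)$ in $\gvect(M)^*$, where $\alpha=u^\flat$ and $u\in\gvect(M,\mu)$, solves the Euler--Arnold equation if and only if $(u,\mu)$ solves \eqref{euler}. In terms of cosets, this equation reads
\begin{equation}\label{cosets}
\partial_t[\alpha]+\big[i_ud\alpha+\tfrac12\,d\,i_u\alpha\big]=0,\qquad \partial_t\mu=-\Lie_u\mu .
\end{equation}
\end{theorem}

\begin{proof}
Along any curve we have $\dot H=\langle\dot\alpha,u\rangle_\mu+\iint\frac12|u|^2\dot\mu$. Hence $v_H=u$ and, integrating by parts, $\lambda_H(\#w)=\iint\frac12\,d|u|^2(w)\,\mu$. Since $d\alpha(u,w)=(\nabla_uu,w)-(\nabla_wu,u)$, we also have
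\begin{equation}\label{lamb}
i_ud\alpha+\tfrac12\,d|u|^2=(\nabla_uu)^\flat .
\end{equation}
So \eqref{bracket} gives $\{H,F\}=\lambda_F(\#u)-\langle\nabla_uu,v_F\rangle_\mu$. Subtracting this from \eqref{dF}, we get
\[
\dot F-\{H,F\}=\langle e,v_F\rangle_\mu+\lambda_F(\dot\mu-\#u).
\]
If \eqref{weak} holds, the right-hand side vanishes. Conversely, suppose it vanishes for all $F$. The functions $F=\iint g\mu$, with $g$ a fixed family of functions, give the first condition in \eqref{weak}. The functions $\ell_W$ from \eqref{flux} give the second. Finally, by \eqref{lamb} the first equation in \eqref{cosets} is $[e^\flat]=0$, which says that $e$ is a common gradient.
\end{proof}

\subsection{The geodesic property}

A curve $\phi(t)$, $0\le t\le T$, in $Q$ is a \emph{geodesic} if it is a critical point of the action
\[
S=\frac12\int_0^T\langle u,u\rangle_\mu\,dt,\qquad\text{where}\quad u=\dot\phi\circ\phi^{-1},\quad \mu=\phi_*\mu^0,
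\]
among curves in $Q$ with the same endpoints.

\begin{theorem}\label{thm:geo}
A curve $\phi(t)$ in a source fiber of $\gdiff(M)$ is a geodesic if and only if $(u,\mu)$ solves \eqref{euler}. Every smooth solution of \eqref{euler} arises in this way.
\end{theorem}

\begin{proof}
The equation $\dot\mu=\#u$ holds for every curve in $Q$, by \eqref{cont}. By \eqref{change}, the action $S$ is the integral against $\mu^0$ of the actions $\frac12\int|\dot\gamma|^2dt$ of the particle paths $\gamma(t)=\phi_a(t)(x)$. The covariant acceleration of $\gamma$ is $e_a(t,\gamma(t))$. Under a variation $w\circ\phi$ with fixed endpoints, the first variation of the action of $\gamma$ is therefore $-\int(e_a,w_a)(t,\gamma(t))\,dt$. Integrating over the particles gives
\[
\delta S=-\int_0^T\langle e,w\rangle_\mu\,dt .
\]
Here $w(t)\in\gvect(M,\mu(t))$, so \eqref{weak} implies $\delta S=0$. Conversely, Lemma~\ref{lem:var}, applied at each $t$, provides a variation in $Q$ with fixed endpoints and with $w=t(T-t)P_\mu e$. For this variation $\delta S=-\int_0^Tt(T-t)\langle P_\mu e,P_\mu e\rangle_\mu\,dt$. Thus along a geodesic $P_\mu e=0$, which is the second condition in \eqref{weak}.

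Finally, given a solution of \eqref{euler}, let $\phi(t)$ be the flow of $u(t)$. By \eqref{cont} it takes $\mu(0)$ to $\mu(t)$. So it lies in the source fiber of $\mu(0)$, and it is a geodesic by the first part.
\end{proof}

\end{document}
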